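# Conjecture 𝒪 and Gamma conjecture I fail in Picard rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_n$ be Pasquier's horospherical Fano manifold of type $(B_n,\omega_{n-1},\omega_n)$, which has Picard rank one. We give a presentation of its small quantum cohomology ring for every $n\ge3$. For $n\ge 20$ we show that Conjecture 𝒪 fails when $n$ is odd, and that Conjecture 𝒪 holds but Gamma conjecture I fails when $n$ is even. In both cases there is no value of the small quantum parameter at which the principal asymptotic class is the Gamma class. This answers a question of Galkin, Hu, Iritani, Ke, Li and Su.

## 1. Introduction

We use even cohomology with complex coefficients, graded by complex degree. Let $M$ be a Fano manifold of index $r$. For $\tau\in H^2(M)$, let $\hat c_\tau$ be small quantum multiplication by $c_1(M)$ at $q=e^\tau$. Let $\rho$ be the spectral radius of $\hat c_0$. Galkin, Golyshev and Iritani [GGI] made two conjectures about this operator.

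**Conjecture 𝒪.** The number $\rho$ is a simple eigenvalue of $\hat c_0$, and every eigenvalue $u$ with $|u|=\rho$ satisfies $u^r=\rho^r$.

An eigenvalue is *simple rightmost* if it is simple and all other eigenvalues have smaller real part. If $\hat c_\tau$ has such an eigenvalue, the quantum differential equation determines a *principal asymptotic class* $A_M(\tau)\in H^*(M)$ up to scalar (see §4.1).

**Gamma conjecture I.** If $M$ satisfies Conjecture 𝒪, then $A_M(0)$ is proportional to $\widehat\Gamma_M=\prod_i\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $T_M$. Equivalently, the $J$-function satisfies $[J_M(c_1\log t)]\to[\widehat\Gamma_M]$ in $\mathbb P(H^*(M))$ as $t\to+\infty$.

### Previous results

Both conjectures are known for:

- Grassmannians [GGI], and more generally all $G/P$ [CL, Ch];
- Fano threefolds of Picard rank one [GZ];
- Fano complete intersections in projective space [GI, SS, Ke];
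- del Pezzo surfaces [HKLY].

Among the non-homogeneous horospherical manifolds of Picard rank one, Conjecture 𝒪 is known for the odd symplectic Grassmannians [LMS] and for three further varieties, including $X_3$ [BFSS].

Galkin, Hu, Iritani, Ke, Li and Su [GHIKLS] found toric counterexamples to both conjectures, namely the manifolds $\mathbb P_{\mathbb P^k}(\mathcal O\oplus\mathcal O(k))$ of Picard rank two. In their counterexamples to Gamma conjecture I, the equality $[A_M(\tau)]=[\widehat\Gamma_M]$ is restored by moving $\tau$ to another real class. They therefore asked [GHIKLS, Question 6.12]:

> Does there exist $\tau$ such that $\hat c_\tau$ has a simple rightmost eigenvalue and $[A_M(\tau)]=[\widehat\Gamma_M]$? Can $\tau$ be taken real?

The existence of such a point is also a hypothesis in the approach of Hu, Ke, Li and Su to Gamma conjecture II [HKLS]. To my knowledge this question has remained open, as have both conjectures in Picard rank one.

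### New results

For $n\geq3$, let $X_n$ be the variety of type $(B_n,\omega_{n-1},\omega_n)$ in Pasquier's classification [Pa]. It is a Fano manifold of Picard rank one, dimension $n(n+3)/2$ and index $n+2$. Write $(\,,)$ for the Poincaré pairing and $\mathrm{pt}$ for the class of a point. Note that $(\widehat\Gamma_M,\mathrm{pt})=1$.

**Theorem 1.** *Let $n\ge20$ and $X=X_n$.*

1. *The eigenvalues of $\hat c_0$ of modulus $\rho$ are the solutions of $u^{n+2}=(-1)^n\rho^{n+2}$, and they are simple. All other eigenvalues have modulus less than $\rho\cos\frac{\pi}{n+2}$. Moreover $\rho\sim n^3/\pi^2$ as $n\to\infty$.*
2. *For every $\tau\in H^2(X,\mathbb C)$, every limit point $[\alpha]$ of $[J_X(\tau+c_1\log t)]$ as $t\to+\infty$ satisfies $(\alpha,\mathrm{pt})=0$. If $\hat c_\tau$ has a simple rightmost eigenvalue, then $(A_X(\tau),\mathrm{pt})=0$.*

*Consequently:*

- *For odd $n$, the number $\rho$ is not an eigenvalue, so Conjecture 𝒪 fails.*
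- *For even $n$, Conjecture 𝒪 holds and Gamma conjecture I fails.*
- *For every $n\geq 20$, both questions above have a negative answer.*

I do not claim that the bound $20$ is optimal.

The proof rests on a presentation of the quantum cohomology ring. For a monic polynomial $F(x)$ of degree $k$, put $\bar F(x)=(-1)^kF(-x)$.

**Theorem 2.** *Let $n\ge3$. Take variables $p_1,\dots,p_{n-1},s,a$ with $\deg p_i=i$, $\deg s=2$ and $\deg a=n$. Put*
$$h=-p_1,\qquad P(x)=x^{n-1}+p_1x^{n-2}+\dots+p_{n-1},\qquad D(x)=(x-h)P(x)+a .$$
*Then $QH^*(X_n)$ is the quotient of $\mathbb C[p_1,\dots,p_{n-1},s,a]$ by the coefficients of*
$$D\bar D+sP\bar P-x^{2n}. \tag{1}$$
*The hyperplane class is $h$, and the quantum parameter is $q=(-1)^nsa/4$.*

The geometric idea comes from Gonzales, Pech, Perrin and Samokhin [GPPS], who computed the quantum Chevalley formula of $X_3$. Blowing up a closed orbit turns $X_n$ into a projective bundle over a homogeneous space, and curves on $X_n$ can then be counted on homogeneous spaces.

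We apply this idea to lines in §2, which gives Theorem 2, and we locate the largest eigenvalues in §3. In §4 we apply it to curves of all degrees through a general point, and find that the quantum period has exponential type at most $n^2+3n+4$. The gap between this bound and $\rho$ gives Theorem 1.

## 2. The quantum cohomology ring

### 2.1. Geometry

Let $V$ be a nondegenerate quadratic space of dimension $2n+1$, with spin representation $\Delta$. Put
$$Y=OG(n-1,V)\subset\mathbb P(\Lambda^{n-1}V),\qquad Z=OG(n,V)\subset\mathbb P(\Delta),$$
with tautological bundles $\mathcal W$ and $\mathcal U$. Let $E=\{W\subset U\}\subset Y\times Z$ be the incidence variety, and let $p:E\to Y$ be the projection. The fibres of $p$ are lines in $Z$. Let $\xi$ be the hyperplane class of $Z$, so that $c_1(\mathcal U)=-2\xi$.

The variety $X=X_n\subset\mathbb P(\Lambda^{n-1}V\oplus\Delta)$ is the union of the lines joining incident points of $Y$ and $Z$. We use the following facts from [Pa]; see also [GPPS, §1].

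- **(G1)** $X$ is smooth, $\operatorname{Pic}X=\mathbb Zh$ for the hyperplane class $h$, and $c_1(X)=(n+2)h$. The subvarieties $Y$ and $Z$ have codimensions $2$ and $n$.
- **(G2)** $X\setminus Z$ is an orbit of $\operatorname{Aut}X$. It is also a vector bundle with zero section $Y$.
- **(G3)** The blow-up $b:\widetilde X\to X$ of $Y$ is the bundle of lines $\mathbb P_Z(\Lambda^{n-1}\mathcal U\oplus\mathcal O_Z(-1))$. Its exceptional divisor is $E=\mathbb P_Z(\Lambda^{n-1}\mathcal U)$. The fibre over $U\in Z$ maps isomorphically onto a linear space $\Pi_U\cong\mathbb P^n$ in $X$.

By (G2), every map $\mathbb P^1\to X$ whose image meets $X\setminus Z$ is free. Also by (G2), the kernel of $H^*(X)\to H^*(Y)$ is the Gysin image of $H^*(Z)$. In particular, restriction to $Y$ is injective in degrees less than $n$.

Put $C(x)=\sum_i c_i(\mathcal U)x^{n-i}$. Since $c(\mathcal U)c(\mathcal U^*)=1$, we have $C\bar C=x^{2n}$. By (G3),
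$$H^*(\widetilde X)=H^*(Z)[h]/(R),\qquad R=R(h)=(-1)^n(h-\xi)\,C(2\xi-h).$$
The polynomial $R$ is monic of degree $n+1$ in $h$.

### 2.2. Lines

Write $(\alpha\star\beta)_1$ for the coefficient of $q$ in $\alpha\star\beta$.

**Lemma 3.** *Let $\alpha,\beta\in H^*(X)$. Represent $b^*\alpha$ and $b^*\beta$ by $f,g\in H^*(Z)[h]$ of degree at most $n$ in $h$. Let $K$ be the quotient of $fg$ on division by $R$. Then*
$$(\alpha\star\beta)_1|_Y=p_*(K|_E).$$

*Proof.* We first show that every line $\ell\subset X$ meeting $Y$ lies in a unique $\Pi_U$. If $\ell\not\subset Y$, the linear projection $X\dashrightarrow Z$ contracts $\ell$ to a point, and this point is $U$. If $\ell\subset Y$, then $\ell$ is a pencil of isotropic $(n-1)$-planes, and $U$ is their union.

Lines meeting $X\setminus Z$ are free. So $\mathrm{ev}_3:\overline M_{0,3}(X,1)\to X$ is smooth of the expected relative dimension over $X\setminus Z$, and
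$$(\alpha\star\beta)_1|_Y=\mathrm{ev}_{3*}\big(\mathrm{ev}_1^*\alpha\cdot \mathrm{ev}_2^*\beta\cap[\mathrm{ev}_3^{-1}Y]\big).$$
Consider the variety of tuples $(\ell,x_1,x_2,x_3)$, where $\ell$ is a line in a fibre of $\widetilde X\to Z$, the $x_i$ lie on $\ell$, and $x_3\in E$. By the first paragraph it is birational to $\mathrm{ev}_3^{-1}Y$, compatibly with the evaluation maps. We compute on this variety.

The pairs $(\ell,x_3)$ form a $\mathbb P^{n-1}$-bundle over $E$. Let $-h,-h'$ be the Chern roots of the rank two bundle underlying $\ell$, where $-h$ corresponds to $x_3$. Integration over $x_1$ and $x_2$ gives
$$\frac{f(h')-f(h)}{h'-h}\cdot\frac{g(h')-g(h)}{h'-h}.$$
The push-forward to $E$ of a polynomial $\Phi(h')$ is the coefficient of $w^{-1}$ in the expansion of $\Phi(w)(w-h)/R(w)$ at infinity. We therefore need that coefficient in
$$\frac{(f(w)-f(h))(g(w)-g(h))}{(w-h)R(w)}.$$
The denominator has degree $n+2$ in $w$. The numerator is $K(w)R(w)$ plus a polynomial of degree at most $n$. So the coefficient is $K(h)$. It remains to apply $p_*$. ∎

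### 2.3. Proof of Theorem 2

**Generators.** In the polynomial ring $H^*(Z)[h]$ define
$$y=2\xi-h,\qquad a=C(y),\qquad P(x)=\frac{C(x)-C(y)}{x-y},\qquad s=h^2-y^2=4\xi(h-\xi).$$
The coefficient $p_1$ of $P$ is $y-2\xi=-h$. Put $D=(x-h)P+a$.

A class on $\widetilde X$ is pulled back from $X$ if and only if its restriction to $E$ is pulled back from $Y$. On $E$ we have $c_1(\mathcal U/\mathcal W)=-y$. Hence
$$a|_E=0,\qquad p_i|_E=c_i(\mathcal W),\qquad y^2|_E=2c_2(\mathcal W)-c_1(\mathcal W)^2,$$
where the last equality follows from $C\bar C=x^{2n}$. Thus $p_i$, $s$ and $a$ define classes on $X$.

The section $Z\subset\widetilde X$ is the zero locus of $\mathcal O(-h)\to\Lambda^{n-1}\mathcal U$, so $[Z]=(-1)^na$. On $Z$ we have $y=h=\xi$, so $D|_Z=C$.

By Borel's presentation, $H^*(Y)$ and $H^*(Z)$ are generated by the Chern classes of $\mathcal W$ and $\mathcal U$. So the subring generated by $p_i,s,a$ surjects onto both $H^*(Y)$ and $H^*(Z)$. It contains $[Z]$, hence the Gysin image of $H^*(Z)$. It is therefore all of $H^*(X)$.

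**Relations.** For any $v$, the polynomial $F=(x-v)P+a$ satisfies
$$F\bar F=(x^2-v^2)P\bar P+a\big((x+v)\bar P+(-1)^n(x-v)P\big)+(-1)^na^2. \tag{2}$$
Apply this with $v=h$ and with $v=y$, and subtract. Using $h-y=2(h-\xi)$ and $R=(-1)^n(h-\xi)a$, we obtain the following identities over $H^*(Z)[h]$:
$$D\bar D+sP\bar P-x^{2n}=2R\,\big((-1)^n\bar P-P\big),\qquad sa=(-1)^n4\xi R. \tag{3}$$
In particular, (1) and $sa$ vanish in $H^*(X)$.

Now evaluate the same expressions in $QH^*(X)$. The coefficients of $D$ and $sP$ have degree at most $n+1<\deg q$, so they receive no quantum correction. The coefficients of (1) have degree at most $2n$. Each of them therefore equals $q\gamma$ for a class $\gamma\in H^*(X)$ of degree at most $n-2$.

Our representatives of the coefficients of $D$, $P$ and $sP$ have degree at most $n$ in $h$. By Lemma 3 and (3), $\gamma|_Y$ is a coefficient of
$$2\,p_*\big(((-1)^n\bar P-P)|_E\big).$$
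This is zero because $P|_E$ is pulled back from $Y$. Since $\deg\gamma<n$, we get $\gamma=0$.

Similarly, Lemma 3, (3) and $p_*\xi=1$ give $s\star a=(-1)^n4q$.

**Completeness.** Let $\mathcal R$ be the ring in Theorem 2. We have constructed a graded $\mathbb C[q]$-algebra map $\mathcal R\to QH^*(X)$ that is surjective modulo $q$.

The ring $\mathcal R/(q)$ is defined by $n+1$ equations in $n+1$ variables, of degrees $2,4,\dots,2n$ and $n+2$. Their only common zero is the origin:

- If $s=0$, then $D\bar D=x^{2n}$, so $D=x^n$. The coefficient of $x^{n-1}$ in $D$ is $-2h$. Hence $h=0$, $P=x^{n-1}$ and $a=0$.
- If $a=0$, then $(x^2-h^2+s)P\bar P=x^{2n}$. Hence $P=x^{n-1}$ and $h=s=0$.

So $\mathcal R/(q)$ is a complete intersection, and
$$\dim\mathcal R/(q)=\frac{2^n\,n!\,(n+2)}{(n-1)!\cdot2\cdot n}=2^{n-1}n+2^n=\chi(Y)+\chi(Z)=\dim H^*(X).$$
Our map is thus an isomorphism modulo $q$. As in Siebert–Tian [ST], freeness of $QH^*(X)$ over $\mathbb C[q]$ and the graded Nakayama lemma show that it is an isomorphism. ∎

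## 3. The largest eigenvalues

In this section $n\ge20$. Put
$$\theta=\frac{\pi}{2n},\qquad S=\frac1{\sin\theta}>\frac{2n}\pi .$$
The grading gives a $\mathbb C^*$-action on the curve $\mathcal S=\operatorname{Spec}QH^*(X)[q^{-1}]$, with finitely many orbits. The function
$$\Lambda=h^{n+2}/q$$
is constant on each orbit. The eigenvalues of $h\star$ at $q=1$ are exactly the $(n+2)$-th roots of the values of $\Lambda$.

**Proposition 4.** *There is an orbit along which $\mathcal S$ is smooth and on which $\Lambda$ takes the value*
$$\Lambda_*=(-1)^n\,4e^{-2}(S/2)^{2n}e^{\delta_*},\qquad \delta_*\in\mathbb R,\quad |\delta_*|\le 47/n^2 .$$
*On every other orbit, $|\Lambda|\le e^{-12/n}|\Lambda_*|$.*

The proof occupies the rest of the section.

### 3.1. A trinomial

Put
$$m=h^2-s,\qquad c=(-1)^nsa^2=4qa,\qquad B(x)=(x^2-m)P(x)+a(x+h).$$
Then $B$ is monic of degree $n+1$, and its roots sum to $h$. Using (2), one finds
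$$B\bar B=(x^2-m)(D\bar D+sP\bar P)-c. \tag{4}$$
The relations of Theorem 2 are therefore equivalent to
$$B\bar B=x^{2n}(x^2-m)-c. \tag{5}$$
On $\mathcal S$ we have $q\neq0$, so $s$, $a$ and $c$ are nonzero.

**Lemma 5.** *An orbit with $|\Lambda|\ge\frac14(S/2)^{2n}$ contains a point with $m=1$ and $|c|<(2/5)^{2n}$.*

*Proof.* Put $\epsilon_0=\pi/n$. First scale so that $h=1$. Then $|q|\le4\epsilon_0^{2n}$.

We claim that $|m|>1/4$. Suppose not. Then $|s|\ge3/4$, so $|c|=16|q|^2/|s|\le342\,\epsilon_0^{4n}$. We use the standard integrals
$$\int_0^\infty\log\Big|1+\frac{z^2}{t^2}\Big|\,dt=\pi|\operatorname{Re}z|,\qquad\int_0^\infty\log(1+t^{-k})\,dt=\frac{\pi}{\sin(\pi/k)} .$$
By (5), the roots $z$ of $B$ satisfy, for $t>0$,
$$\prod_z\Big|1+\frac{z^2}{t^2}\Big|=\Big|1+\frac m{t^2}+\frac{(-1)^nc}{t^{2n+2}}\Big|\le\Big(1+\frac{|m|}{t^2}\Big)\Big(1+\frac{|c|}{t^{2n+2}}\Big).$$
Take logarithms and integrate. Since the roots sum to $1$, we get
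$$1\le\sum_z|\operatorname{Re}z|\le|m|^{1/2}+\frac{|c|^{1/(2n+2)}}{\sin\frac\pi{2n+2}}.$$
For $n\ge20$ we have
$$|c|^{1/(2n+2)}\le\epsilon_0^2\,(3.52\,n^4)^{1/(2n+2)}\le1.38\,\epsilon_0^2,\qquad \frac1{\sin\frac\pi{2n+2}}\le\frac{2.11}{\epsilon_0}.$$
This gives $1\le\frac12+2.92\,\pi/20<1$, a contradiction.

Now rescale so that $m=1$. By the claim, $|h|<2$, so $|q|\le2^{n+4}\epsilon_0^{2n}$. Jensen's formula applied to (5) gives $\prod_z\max(1,|z|)^2\le2+|c|$. Hence
$$|a|=\tfrac12|B(1)-B(-1)|\le2^{n+1}\sqrt{2+|c|},$$
and so
$$|c|=4|qa|\le2^7(2\epsilon_0)^{2n}\sqrt{2+|c|}.$$
Since $2^7(2\epsilon_0)^{2n}<1$, this forces $|c|<2$. Therefore
$$|c|\le2^8(2\epsilon_0)^{2n}\le(2^{1/5}\pi/10)^{2n}<(2/5)^{2n}.\qquad∎$$

### 3.2. Reduction to one equation

We describe the roots of $x^{2n}(x^2-1)-c$ for $c=(-1)^n\epsilon^{2n}$ and $0<|\epsilon|\le2/5$.

For $|v|\le2/5$, Rouché's theorem shows that $z=v(1-z^2)^{-1/(2n)}$ has exactly one solution $z=f(v)$ with $|z|<1/2$. The function $f$ is holomorphic, odd and injective, and it commutes with complex conjugation. It satisfies
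$$|f(v)|\le1.01|v|,\qquad |f(v)-v|\le\frac{|v|\,|f(v)|^2}{2n(1-|f(v)|^2)}\le\frac{2}{3n}|v|^3. \tag{6}$$

Put $\omega_j=e^{i(2j-1-n)\theta}$ for $1\le j\le n$. The numbers $\pm\omega_j$ are the $2n$ solutions of $\omega^{2n}=(-1)^{n+1}$, and $\sum_j\omega_j=S$. The numbers $\pm f(\epsilon\omega_j)$ are $2n$ distinct roots of our polynomial.

To find the other two roots, apply Rouché's theorem to $w-1-cw^{-n}$ on the circle $|w-1|=2|c|$. They are $\pm z_0$, where $z_0$ is holomorphic in $c$ and
$$|z_0-1|\le|z_0^2-1|\le2|c|.$$

A *selection* $\zeta=\{\zeta_1,\dots,\zeta_n\}$ is a choice of one element from each pair $\pm\omega_j$. Given a selection, put $\sigma=\sum_j\zeta_j$ and $z_j=f(\epsilon\zeta_j)$ for $1\le j\le n$. Define
$$B_{\zeta,\epsilon}(x)=(x+z_0)\prod_{j=1}^n(x-z_j),\qquad \eta=\frac{B_{\zeta,\epsilon}(-1)}{B_{\zeta,\epsilon}(1)},\qquad F_\zeta(\epsilon)=\sum_{j=1}^nz_j-z_0-\frac{1+\eta}{1-\eta}.$$

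Put $\kappa=(1.7|\epsilon|)^{2n}$, so that $|c|\le\kappa\le10^{-5}|\epsilon|^3$. We have $|B_{\zeta,\epsilon}(1)B_{\zeta,\epsilon}(-1)|=|c|$, and (6) gives $|B_{\zeta,\epsilon}(1)|\ge0.596^n$. Hence $|\eta|\le\kappa$. It follows that $F_\zeta$ is holomorphic on the whole disc $|\epsilon|\le2/5$, and that
$$|F_\zeta(\epsilon)-(\sigma\epsilon-2)|\le\tfrac23|\epsilon|^3+5\kappa\le0.7|\epsilon|^3. \tag{7}$$

Consider a point as in Lemma 5. By (5), $B$ has one root from each pair of opposite roots. After acting by $-1\in\mathbb C^*$ if necessary, $B=B_{\zeta,\epsilon}$ for some $\zeta$ and $\epsilon$. Since $B(\pm1)=a(h\pm1)$, we have $h=(1+\eta)/(1-\eta)$. Thus $F_\zeta(\epsilon)=0$.

Conversely, let $F_\zeta(\epsilon)=0$. Then $\epsilon\ne0$ by (7). Let $h$ be the sum of the roots of $B_{\zeta,\epsilon}$. The equation $F_\zeta(\epsilon)=0$ says that division by $x^2-1$ has the form
$$B_{\zeta,\epsilon}=(x^2-1)P+a(x+h).$$
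Put $s=h^2-1$. By (4) and uniqueness of division by $x^2-1$, the expression (1) vanishes and $sa^2=\epsilon^{2n}\neq0$. So $(P,s,a)$ is a point of $\mathcal S$ with $m=1$, and it is determined by $B_{\zeta,\epsilon}$.

**Lemma 6.** *If $F_\zeta(\epsilon)=0$ with $|\epsilon|\le 2/5$, then $|\sigma|>4$. At the corresponding point,*
$$\Lambda=(-1)^n4e^{-2}(\sigma/2)^{2n}e^\delta\quad\text{with}\quad|\delta|\le12n/|\sigma|^3 .$$

*Proof.* From $c=4qa$ and $a=B(1)/(1+h)$ we get
$$\Lambda=\frac4c\,h^{n+2}\,\frac{1+z_0}{1+h}\prod_{j=1}^n(1-z_j).$$
Here $|h-1|\le3\kappa$. The first two power sums of $z_1,\dots,z_n$ satisfy
$$\Big|\sum z_j-2\Big|=|h+z_0-2|\le5\kappa,\qquad\Big|\sum z_j^2\Big|=|1-z_0^2|\le2\kappa .$$
By (6), the terms of order at least three in $\sum_j\log(1-z_j)$ have total modulus at most
$$\frac{n(1.01|\epsilon|)^3}{3\cdot0.596}\le0.58\,n|\epsilon|^3 .$$
Hence $\Lambda=(-1)^n4e^{-2}\epsilon^{-2n}e^{\delta_1}$, where $|\delta_1|\le0.58\,n|\epsilon|^3+5n\kappa\le0.6\,n|\epsilon|^3$.

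By (7), $\sigma\epsilon=2(1+w)$ with $|w|\le0.35|\epsilon|^3$. It follows that $|\log(1+w)|\le0.36|\epsilon|^3$ and $1.95\le|\sigma\epsilon|\le2.05$. Therefore $|\sigma|>4$ and $|\delta|\le1.32\,n|\epsilon|^3\le12n/|\sigma|^3$. ∎

Call a selection *consecutive* if it equals $e^{2ik\theta}\{\omega_1,\dots,\omega_n\}$ for some integer $k$.

**Lemma 7.** *A non-consecutive selection has $|\sigma|\le S':=S-2\sin2\theta$.*

*Proof.* After rotating by a power of $e^{2i\theta}$, we may assume $\sigma=|\sigma|e^{i\phi}$ with $|\phi|\le\theta$. Let $J$ be the set of $j$ for which $-\omega_j$ is selected. Then
$$|\sigma|=S\cos\phi-2\sum_{j\in J}\sin\big((2j-1)\theta-\phi\big),$$
and every term of the sum is nonnegative.

The sets $J=\emptyset,\{1\},\{n\}$ give consecutive selections. If $J$ contains some $j$ with $1<j<n$, that term is at least $\sin2\theta$. If $J=\{1,n\}$, the sum is $2\sin\theta\cos\phi\ge\sin2\theta$. ∎

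### 3.3. Proof of Proposition 4

**The distinguished orbit.** Let $\omega=\{\omega_1,\dots,\omega_n\}$. Since $S>12$, (7) and Rouché's theorem show that $F_\omega$ has exactly one zero $\epsilon_*$ in $|\epsilon|\le2/5$, and that this zero is simple. It is real because $\omega$ is stable under conjugation.

The corresponding point of $\mathcal S$ is therefore real, and Lemma 6 gives the stated form of $\Lambda_*$, because $12n/S^3\le47/n^2$. In particular,
$$|\Lambda_*|\ge0.48\,(S/2)^{2n}. \tag{8}$$
Every consecutive selection gives this same point, since a rotation of $\zeta$ can be absorbed into $\epsilon$.

**Smoothness.** Consider a first-order deformation of this point inside the subscheme $\{m=1\}$. Since $c\ne0$, the number $\epsilon_*$ deforms uniquely to an $\epsilon$ with $(-1)^n\epsilon^{2n}=c$. The roots of (5) are simple, so they deform uniquely. Hence the deformed polynomial $B$ is $B_{\omega,\epsilon}$, and $F_\omega(\epsilon)=0$.

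Since the zero is simple, $\epsilon=\epsilon_*$, and the deformation is trivial. The tangent space of the curve $\mathcal S$ at this point is thus one-dimensional.

**The other orbits.** If $|\Lambda|<\frac14(S/2)^{2n}$, then (8) gives $|\Lambda/\Lambda_*|<0.53<e^{-12/n}$.

Otherwise, by Lemma 5, the orbit comes from a non-consecutive selection. The function $2n\log x+12n/x^3$ is increasing for $x\ge4$. Also $S'/S=1-4\sin^2\theta\cos\theta\ge0.975$. Lemmas 6 and 7 now give
$$\log\Big|\frac\Lambda{\Lambda_*}\Big|\le-8n\sin^2\theta\cos\theta+\frac{12n}{S'^3}+\frac{47}{n^2}\le-\frac{19}n+\frac{98}{n^2}\le-\frac{12}n .\qquad∎$$

## 4. The quantum period

### 4.1. The quantum differential equation

We recall some standard facts; see [GGI, §§2–3] and [GHIKLS, §§2, 6]. Let $M$ be a Fano manifold of dimension $N$. Let $\mu$ act on classes of degree $k$ by $k-N/2$.

Let $L(\tau,z)$ be Givental's fundamental solution. It satisfies
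$$z\partial_\gamma L+\gamma\star_\tau L=0\quad(\gamma\in H^2(M)),\qquad (L(\tau,-z)\beta,L(\tau,z)\alpha)=(\beta,\alpha).$$
The $J$-function is $J_M(\tau)=L(\tau,1)^{-1}1$.

Fix $\tau$. For $t>0$ put $v^\pm_\alpha(t)=t^\mu L(\tau+c_1\log t,\mp1)\alpha$. As $\alpha$ varies, these are all the solutions of
$$\frac{dv}{dt}=\Big(\pm\hat c_\tau+\frac\mu t\Big)v. \tag{9$^\pm$}$$
They satisfy
$$(v^+_\beta,v^-_\alpha)=(\beta,\alpha),\qquad(v^+_\beta,1)=t^{N/2}\big(J_M(\tau+c_1\log t),\beta\big). \tag{10}$$

If $u$ is a simple rightmost eigenvalue of $\hat c_\tau$, the classes $\alpha$ for which $e^{ut}v_\alpha^-(t)$ grows at most polynomially form a line. By definition, $A_M(\tau)$ spans this line.

Finally, the *quantum period* is
$$(J_M(\tau),\mathrm{pt})=\sum_dG_d(M)\,e^{\tau\cdot d},\qquad G_0=1,\quad G_d(M)=\langle\psi^{\,c_1\cdot d-2}\,\mathrm{pt}\rangle_{0,1,d}.$$

### 4.2. Comparison with the incidence variety

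Write curve classes on the homogeneous space $E$ as pairs $(d_1,d_2)$ of degrees with respect to $h$ and $\xi$. Adjunction on $\widetilde X$ gives $c_1(E)=nh+2\xi$.

**Proposition 8.** *For $n\ge3$ we have $G_d(X)=G_{(d,d)}(E)$. All the numbers $G_{(d_1,d_2)}(E)$ are nonnegative.*

*Proof.* We express both sides as equivariant multiplicities of spaces of based quasimaps. For flag varieties this method is due to Braverman [Br].

Let $M\subset\prod_i\mathbb P(V_i)$ be one of the two embeddings
$$X\subset\mathbb P(\Lambda^{n-1}V\oplus\Delta),\qquad E\subset\mathbb P(\Lambda^{n-1}V)\times\mathbb P(\Delta).$$
Fix $([v_Y],[v_Z])\in E$. As base point $o=([v_i])_i\in M$, take this point if $M=E$, and take $[v_Y+v_Z]$ if $M=X$.

For a nonzero degree $\mathbf d=(d_i)$ put $k=c_1(M)\cdot\mathbf d$. Let $Q$ be the reduced affine scheme of tuples of $V_i$-valued polynomials
$$f_i(x)=v_ix^{d_i}+\text{lower terms}$$
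that define a point of $M$ for general $x$. Rescaling $x$ gives a $\mathbb C^*$-action on $Q$ with positive weights and a single fixed point $0$.

Let $Q^\circ\subset Q$ be the open set where no $f_i$ has a zero. It parametrizes maps $\mathbb P^1\to M$ of degree $\mathbf d$ sending $\infty$ to $o$. These maps are free, so their moduli space is unobstructed of dimension $k$.

We claim that $\dim(Q\setminus Q^\circ)<k$. For $M=E$, divide each $f_i$ by the monic greatest common divisor of its coordinates, of degree $l_i$ say. The locus with given $(l_1,l_2)\ne(0,0)$ has dimension at most
$$n(d_1-l_1)+2(d_2-l_2)+l_1+l_2<k .$$
For $M=X$, note that a point $[w_Y+w_Z]$ with $w_Y,w_Z\neq0$ lies in $X$ exactly when $([w_Y],[w_Z])\in E$. Hence **the space $Q$ for $(X,d)$ is the same $\mathbb C^*$-variety as the space $Q$ for $(E,(d,d))$**. In both cases $k=(n+2)d$. The boundary $Q\setminus Q^\circ$ for $X$ is contained in the boundary for $E$, so the claim follows.

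Let $[Q]$ be the sum of the $k$-dimensional components of $Q$. In localized equivariant Chow homology, with parameter $z$, write
$$[Q]=\operatorname{mult}(Q)\,z^{-k}[0].$$
Then $\operatorname{mult}(Q)\ge0$. Indeed, $[Q]$ degenerates equivariantly in the ambient affine space to an effective sum of coordinate subspaces, and all weights are positive. It remains to prove that $G_{\mathbf d}(M)=\operatorname{mult}(Q)$.

Let $\mathcal G\subset\overline M_{0,0}(M\times\mathbb P^1,(\mathbf d,1))$ be the locus of maps that have no vertical component over $\infty$ and take the value $o$ there. It carries an equivariant virtual class of dimension $k$.

Givental's contraction morphism [Gi] sends the graph space to $\prod_i\mathbb P(V_i\otimes H^0(\mathcal O(d_i)))$, replacing vertical components by base points. The preimage of $Q$ is $\mathcal G$ as a set. So we obtain a proper equivariant map $\varphi:\mathcal G_{\rm red}\to Q$, which is an isomorphism over $Q^\circ$.

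Over $Q^\circ$ the virtual class is the fundamental class. The equivariant Chow group $A_k^{\mathbb C^*}(Q\setminus Q^\circ)$ vanishes by the claim. Hence $\varphi_*[\mathcal G]^{\rm vir}=[Q]$.

The fixed locus of $\mathcal G$ is $\mathrm{ev}^{-1}(o)\subset\overline M_{0,1}(M,\mathbf d)$, and its virtual normal bundle has Euler class $z(z-\psi)$. Virtual localization [GP] gives
$$\operatorname{mult}(Q)\,z^{-k}=\Big\langle\frac{\mathrm{pt}}{z(z-\psi)}\Big\rangle_{0,1,\mathbf d}=G_{\mathbf d}(M)\,z^{-k}.\qquad∎$$

### 4.3. A growth bound

Put $T=n^2+3n+4$.

**Lemma 9.** *In the Schubert basis of $H^*(E)$, the operator $c_1(E)\star$ at $q=(1,1)$ has $\ell^1$ operator norm at most $T$.*

*Proof.* Choose a basis $e_{-n},\dots,e_n$ of $V$ in which $e_i$ pairs only with $e_{-i}$. The torus-fixed points of $E$ are indexed by pairs $(I,k)$, where $I$ contains exactly one of $\pm i$ for each $1\le i\le n$, and $k\in I$. The spaces $U$ and $W$ are spanned by the basis vectors indexed by $I$ and $I\setminus\{k\}$. The length function is
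$$\ell(I,k)=\sum_{i\in I}\max(i,0)+\#\{i\in I:i>k\}.$$

The quantum Chevalley formula [FW, Theorem 10.1] at $q=(1,1)$ reads
$$c_1\star\sigma_w=\sum_\gamma(c_1\cdot\gamma)\,\sigma_{w'}.$$
The sum runs over the torus-invariant curves $\gamma$ joining $w$ to another fixed point $w'$ for which $\Delta\ell=\ell(w')-\ell(w)$ equals $1$ or $1-c_1\cdot\gamma$.

The invariant curves through $(I,k)$ are listed below, with $i,j\in I\setminus\{k\}$.

| Type | Other fixed point | Class | $c_1\cdot\gamma$ |
|---|---|---|---|
| (a) | keep $I$, mark $j$ | $(1,0)$ | $n$ |
| (b) | negate $k$, mark $-k$ | $(0,1)$ | $2$ |
| (c) | negate $j$ and $k$, mark $-j$ | $(1,1)$ | $n+2$ |
| (d) | negate $i$ and $j$ | $(2,1)$ | $2n+2$ |
| (e) | negate $i$ | $(2,1)$ | $2n+2$ |

Exactly one curve of type (a) contributes, namely the one that moves the mark down one step cyclically in $I$. There is only one curve of type (b).

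For type (c), put $k'=-j$, $J=I\setminus\{j,k\}$ and $K=-(I\setminus\{k\})$. Let $\nu$ be the number of integers strictly between $k$ and $k'$ that are not in $J$. Then $\Delta\ell=\operatorname{sgn}(k'-k)(1+\nu)$. There are two ways to contribute.

- If $\Delta\ell=1$, then $k'$ is the least element of $K$ above $k$.
- If $\Delta\ell=-n-1$, then $k'<k$ and $\nu=n$. So the interval $(k',k)$ contains all but one of the $n+1$ integers of $[-n,n]\setminus(J\cup\{k,k'\})$. It cannot contain both $-k$ and $-k'$, so it contains $K\setminus\{k'\}$. Thus $k'=\min K$, and no element of $K$ lies above $k$.

Hence at most one curve of type (c) contributes.

For type (d), $\Delta\ell=-(i+j)+\delta$, where $|\delta|\le2$ and $\delta$ is zero or has the sign of $-(i+j)$. A contribution therefore requires $i+j=-1$ or $\{i,j\}=\{n-1,n\}$.

For type (e), $\Delta\ell=-i+\delta$, where $|\delta|\le1$ and $\delta$ is zero or has the sign of $-i$. A contribution requires $i=-1$.

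The subsets of $I\setminus\{k\}$ arising in (d) and (e) are pairwise disjoint, and at most one is a singleton. So there are at most $n/2$ of them. The coefficients in $c_1\star\sigma_w$ therefore sum to at most
$$n+2+(n+2)+\tfrac n2(2n+2)=T.\qquad∎$$

Apply Lemma 9 and Gronwall's inequality to $(9^+)$ for $E$. By (10), as $t\to+\infty$,
$$\sum_{d_1,d_2}G_{(d_1,d_2)}(E)\,t^{nd_1+2d_2}\le e^{Tt+O(\log t)}.$$
Identify $H^2(X)$ with $\mathbb C$ using $h$, and put $\lambda=|e^{\tau/(n+2)}|$. By Proposition 8, we conclude that
$$\big|(J_X(\tau+c_1\log t),\mathrm{pt})\big|\le\sum_dG_{(d,d)}(E)(\lambda t)^{(n+2)d}\le e^{\lambda Tt+O(\log t)}. \tag{11}$$

## 5. Proof of Theorem 1

**Part 1.** By Proposition 4,
$$\rho=(n+2)|\Lambda_*|^{1/(n+2)}\sim n^3/\pi^2,$$
and the eigenvalues of modulus $\rho$ are the numbers $(n+2)w$ with $w^{n+2}=\Lambda_*$. The sign of $\Lambda_*$ is $(-1)^n$.

For each such $w$, exactly one point of $\mathcal S$ has $q=1$ and $h=w$. The curve $\mathcal S$ is smooth there, and $dq$ is nonzero along the orbit. So the fibre $q=1$ is reduced at this point, and the eigenvalue is simple.

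For $0\le x\le\pi/22$ we have $-\log\cos x\le0.51x^2$. Hence
$$\cos^{n+2}\frac\pi{n+2}\ge e^{-6/n}>e^{-12/n}. \tag{12}$$
By Proposition 4, all other eigenvalues have modulus less than $\rho\cos\frac\pi{n+2}$.

**Part 2.** From (8) and (12),
$$|\Lambda_*|\cos^{n+2}\frac\pi{n+2}\ge\frac13\Big(\frac n\pi\Big)^{2n}>(n+2)^{n+2}.$$
The last inequality holds because $n^2/(\pi^2(n+2))>1.8$ and $1.8^n>3(n+2)^2$ for $n\ge20$. Thus
$$\rho\cos\frac\pi{n+2}>(n+2)^2>T .$$

Fix $\tau$. The spectrum of $\hat c_\tau$ is $e^{\tau/(n+2)}$ times that of $\hat c_0$. By Part 1, its convex hull is a regular $(n+2)$-gon of circumradius $\lambda\rho$. The vertices are simple eigenvalues, and all other eigenvalues lie in the interior. So an eigenvalue $u$ of maximal real part is simple, and
$$\operatorname{Re}u\ge\lambda\rho\cos\frac\pi{n+2}>\lambda T. \tag{13}$$

Let $\Psi$ be an eigenvector for $u$. Then $(\Psi,1)\neq0$. Indeed, $\gamma\star\Psi\in\mathbb C\Psi$ for every class $\gamma$. So $(\Psi,1)=0$ would give $(\Psi,\gamma)=(\gamma\star\Psi,1)=0$ for all $\gamma$.

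We now use Sibuya's splitting theorem [Wa, §12]. Since $u$ is simple, a gauge transformation $I+O(1/t)$, defined for large real $t$, splits $(9^+)$ into two systems:

- a scalar equation with coefficient $u+O(1/t)$;
- a system with matrix $C'+O(1/t)$, where $C'$ has the remaining eigenvalues of $\hat c_\tau$.

In particular, there is a class $\beta$ such that
$$v^+_\beta(t)=g(t)\big(\Psi+O(1/t)\big),\qquad|g(t)|=e^{t\operatorname{Re}u+O(\log t)} .$$
By (10) and $(\Psi,1)\ne0$, this gives
$$\|J_X(\tau+c_1\log t)\|\ge e^{t\operatorname{Re}u-O(\log t)} .$$
Together with (11) and (13), this shows that $(J_X,\mathrm{pt})/\|J_X\|\to0$ along the ray. This is the assertion about limit points.

Finally, suppose that $u$ is simple rightmost. Then the splitting gives
$$v^+_{\mathrm{pt}}=c_0\,v_\beta^++O\big(e^{(\operatorname{Re}u-\delta)t}\big)$$
for some $c_0\in\mathbb C$ and $\delta>0$. Pair this with $1$. By (10), (11) and (13), we must have $c_0=0$.

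For $A=A_X(\tau)$, the function $e^{ut}v_A^-(t)$ grows at most polynomially. Hence the constant
$$(\mathrm{pt},A)=\big(v^+_{\mathrm{pt}}(t),v^-_A(t)\big)$$
tends to zero as $t\to+\infty$, and so it is zero. ∎

**Remark.** The weak modified Gamma conjecture I of [GHIKLS] assumes that the exponential type $T_{A,\mathrm{con}}$ of the quantum period is a simple rightmost eigenvalue. Theorem 1 does not contradict that conjecture. By (11) and (13), its hypothesis fails for $X_n$ when $n\ge20$, and in fact $T_{A,\mathrm{con}}/\rho\to0$ as $n\to\infty$.
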